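\documentclass[nofootinbib,prd]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Effective space-time in Gravity's Rainbow from the exact graviton mode sum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The one-loop corrections to the Schwarzschild and de Sitter metrics in Gravity's Rainbow have so far been obtained from a WKB count of graviton modes, with particular rainbow functions. We evaluate the mode sum without this approximation, for all smooth rainbow functions that damp it rapidly. The term $L_P^2\ln(r/L_P)/r$ previously found in the shape function is absent. For a weakly gravitating body we solve the backreaction problem at all distances and find the tail $-(4/\pi)R_SL_P^2/r^2$. For a star of any compactness the correction is $o(1/r)$, while on a large Schwarzschild bridge it is $8.876\,L_P^2/r$. Both coefficients are independent of the rainbow functions. We also determine the leading correction near the throat, the exact equation for the de Sitter curvature, and the effects on test particles.
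\end{abstract}
\maketitle

\section{Introduction}

Deformations of special relativity with an invariant energy scale \cite{DSR} lead to dispersion relations of the form
\begin{equation}
E^2g_1^2(E/E_P)-p^2g_2^2(E/E_P)=m^2,\qquad g_1(0)=g_2(0)=1 .
\end{equation}
In Gravity's Rainbow \cite{MS} the same two functions enter the metric, which in spherical symmetry reads
\begin{equation}
ds^2=-e^{-2\Phi(r)}\frac{dt^2}{g_1^2}+\frac{dr^2}{(1-b(r)/r)\,g_2^2}+\frac{r^2}{g_2^2}\left(d\theta^2+\sin^2\theta\,d\varphi^2\right).\label{metric}
\end{equation}
Garattini and Mandanici observed that suitable rainbow functions make the graviton zero point energy density $\rho$ finite \cite{GM1}. In Ref.~\cite{GM2} they used it as a source for the shape function,
\begin{equation}
b_{eff}=b_{cl}+b_{qc},\qquad b_{qc}(r)=-8\pi G\int_r^\infty\rho(r')\,r'^2dr' .\label{bqc}
\end{equation}
Taking $g_2=1$, and for $g_1$ a Gaussian times a cubic polynomial subject to two tuning conditions, they found far from a Schwarzschild source
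\begin{equation}
b_{eff}(r)\simeq R_S+\frac{288}{\pi}\frac{L_P^2}{r}\ln\frac{r}{L_P}.\label{old}
\end{equation}
They also found a position-dependent cosmological constant in de Sitter and Minkowski space. Here $\hbar=c=1$ and $G=L_P^2=E_P^{-2}$.

These results rest on replacing the graviton operator by two uncoupled radial equations with effective masses $m_i^2(r)$, whose modes are then counted by WKB. The later work on wormholes, topology change, naked singularities and stars \cite{GL1,GL2,GMaj,stars} uses the same scheme. It has a visible defect. In flat space $m_i^2=6/r^2$, so the vacuum energy depends on the distance from an arbitrary origin, and the correction in Eq.~(\ref{old}) survives at $R_S=0$.

In this paper we keep the model and remove both approximations. The result (\ref{old}) is replaced as follows. Outside a regular body, to first order in its mass,
\begin{equation}
b_{eff}(r)=R_S\left[1-\frac4\pi\frac{L_P^2}{r^2}+\frac{11}{2}\,\beta\,\frac{L_P^3}{r^3}+\dots\right],\label{main1}
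\end{equation}
where $\beta$ is the slope of $g_1g_2^2$ at zero energy. Without any expansion in the mass,
\begin{equation}
\lim_{r\to\infty}\frac{r\,b_{qc}(r)}{L_P^2}=
\begin{cases}0&\text{for every regular star,}\\ \mathcal B&\text{for the Schwarzschild bridge,}\end{cases}\label{main2}
\end{equation}
where $\mathcal B$ is given in closed form in Eq.~(\ref{B}) and tends to $8.876$ for $R_S\gg L_P$. The leading coefficients do not depend on the rainbow functions.

The power law in Eq.~(\ref{main1}) is familiar from effective field theory \cite{Duff,Don,BDH} and from the vacuum polarization of matter fields \cite{SMA,AF}. Scalar fields with modified dispersion on weakly curved backgrounds were studied in Ref.~\cite{LM}, and the heat kernel of a projected vector Laplacian in Ref.~\cite{GSZ}. To our knowledge the graviton mode sum of Refs.~\cite{GM1,GM2} has not been evaluated exactly before. Our main tool is the conformal covariance of transverse traceless (TT) tensors \cite{York,Beig}.

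Section \ref{S2} sets up the mode sum and computes its weak-field and high-frequency forms. Section \ref{S3} treats the Schwarzschild background, Section \ref{S4} the motion of test particles, and Section \ref{S5} the de Sitter and Minkowski backgrounds. We conclude in Section \ref{S6}. The estimates behind Eq.~(\ref{main2}) are proved in the Appendix.

\section{Induced energy density and effective metric}\label{S2}

\subsection{The mode sum}

The Gaussian variational method of Ref.~\cite{GM1} diagonalizes the operator $\triangle_Lh_{ij}-4R_i^kh_{kj}+Rh_{ij}$ on the TT tensors of a spatial slice, where $\triangle_L$ is the Lichnerowicz operator. Since the Riemann tensor in three dimensions is fixed by the Ricci tensor, the corresponding quadratic form is
\begin{equation}
Q(h)=\int\!\sqrt g\,\left(\nabla_kh_{ij}\nabla^kh^{ij}+2R_{ij}h^{ik}h^j{}_k\right).
\end{equation}
Let $\triangle_2$ be the operator of this form on trace-free tensors, and $P$ the orthogonal projector on TT tensors. The variational modes $h_\nu$ are the normalized eigentensors of $A=P\triangle_2P$, with eigenvalues $k_\nu^2$ and energies given by $k=E/g_2$. The induced density is
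\begin{equation}
\rho(x)=-2n(x),\qquad n(x)=\sum_\nu f(k_\nu)\,|h_\nu(x)|^2,\qquad f(k)=Eg_1g_2\equiv k\,w(kL_P),\label{rho}
\end{equation}
where the sum includes the continuum. The sign and normalization are those of Refs.~\cite{GM1,GM2}. Their formula is recovered when the local density of states in Eq.~(\ref{rho}) is replaced by $\sum_ik\sqrt{k^2-m_i^2(r)}/2\pi^2$. With the conventional weight $+\frac12$ in place of $-2$, every one-loop term below is multiplied by $-\frac14$.

We assume that $E\mapsto k$ is increasing and onto $[0,\infty)$, and that $w(s)=1+\beta s+\dots$ is smooth and rapidly decreasing together with its derivatives. This includes the functions of Ref.~\cite{GM2}. In flat space there are two helicities for each momentum, so the density is the constant
\begin{equation}
\rho_0=-2n_0=-\frac{2}{\pi^2}\int_0^\infty k^2f(k)\,dk .
\end{equation}
For asymptotically flat solutions $\rho_0$ must vanish, as in Ref.~\cite{GM2}, or be cancelled by a bare cosmological constant. Accordingly we use $\rho-\rho_0$ in Eq.~(\ref{bqc}).

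Define $(\mathrm{curl}\,h)_{ij}=\epsilon_{kl(i}\nabla^kh^l{}_{j)}$. For a TT tensor, integrating by parts and commuting derivatives gives
\[
\|\mathrm{curl}\,h\|^2=\|\nabla h\|^2+\int\!\sqrt g\,\left(3R_{ij}h^{ik}h^j{}_k-\tfrac12R|h|^2\right).
\]
With $G_{ij}$ the Einstein tensor of the slice, it follows that
\begin{equation}
Q(h)=\|\mathrm{curl}\,h\|^2-\int\!\sqrt g\,G_{ij}h^{ik}h^j{}_k
=\tfrac13\|\nabla h\|^2+\tfrac23\|\mathrm{curl}\,h\|^2+\tfrac13\int\!\sqrt g\,R\,|h|^2 .\label{boch}
\end{equation}
In particular the $k_\nu$ are real when $R\ge0$.

Every spherically symmetric slice is conformal to a flat metric and to a cylinder. If $g=\Omega^2\hat g$, then $h_{ij}=\Omega^{-1}\hat h_{ij}$ is TT for $g$ exactly when $\hat h$ is TT for $\hat g$. Moreover $\mathrm{curl}_g(\Omega s)=\mathrm{curl}_{\hat g}\,s$ for every trace-free $s$. Thus $|h|^2=\Omega^{-6}|\hat h|^2$, and
\begin{equation}
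B\equiv\|h\|^2=\int\Omega^{-3}|\hat h|^2,\qquad
Q=\int\Omega^{-1}\left|\mathrm{curl}(\Omega^{-2}\hat h)\right|^2-\int\Omega^{-3}G^i{}_j\,\hat h_{ik}\hat h^{jk},\label{conf}
\end{equation}
with the measure, curl and contractions of $\hat h$ taken in $\hat g$. The TT constraint is now independent of $\Omega$.

\subsection{Response to a weak field}

Take $\hat g$ flat and $\Omega=1+\phi$. To first order $G_{ij}=-\partial_i\partial_j\phi+\delta_{ij}\nabla^2\phi$ and $R=-4\nabla^2\phi$. Consider two helicity states with momenta $\mathbf p$ and $\mathbf p'=\mathbf p+\mathbf q$ and polarizations $\varepsilon_i\varepsilon_j$ and $\varepsilon'_i\varepsilon'_j$. Let $c$ be the cosine of the angle between the momenta, and $\sigma=\pm1$ the product of the helicity signs. With a suitable choice of phases,
\[
\omega\equiv\varepsilon'^*\!\cdot\varepsilon=\tfrac12(c+\sigma),\qquad
(\mathbf q\cdot\varepsilon'^*)(\mathbf q\cdot\varepsilon)=pp'(\sigma-c)\,\omega .
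\]
The curl acts on these states as $\pm p$, so Eq.~(\ref{conf}) gives the matrix elements
\begin{equation}
\delta B=-3\omega^2\phi_q,\qquad
\delta Q=\left[-\sigma pp'-2(p^2+p'^2)+q^2-pp'(\sigma-c)\right]\omega^2\phi_q .
\end{equation}
Expanding the resolvent $(Q-\lambda B)^{-1}$, we find that the matrix element of $\sum_\nu f(k_\nu)|\hat h_\nu\rangle\langle\hat h_\nu|$ changes by
\[
\frac{f(p)-f(p')}{p^2-p'^2}\left[\delta Q-\frac{p^2+p'^2}{2}\,\delta B\right]-\frac{f(p)+f(p')}{2}\,\delta B .
\]
The square bracket equals $(q^2/2-2\sigma pp')\,\omega^2\phi_q$. Taking the local trace supplies another factor $\omega^2$, and the helicity sums are $\sum\omega^4=T/4$ and $\sum\sigma\omega^4=c+c^3$, where $T=1+6c^2+c^4$. The factor $\Omega^{-6}$ adds $-6\phi_qn_0$.

We exchange $p$ and $p'$ in the terms containing $f(p')$, and set $z=q/p$, $y=p'^2/p^2$ and $c=(1+y-z^2)/2\sqrt y$. Then $\delta n_q=\chi(q)\phi_q$, with
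\begin{align}
\chi(q)&=\frac1{2\pi^2}\int_0^\infty k^2f(k)\,W(q/k)\,dk,\label{chi}\\
W(z)&=\frac1{4z}\,\mathrm{P}\!\!\int_{(1-z)^2}^{(1+z)^2}\left[\frac{z^2T/4-4\sqrt y\,(c+c^3)}{1-y}+\frac34T-12\right]dy .\nonumber
\end{align}
The last integrand is rational in $y$, with poles only at $0$ and $1$. Integration gives
\begin{align}
W(z)={}&-\frac{180+197z^2-13z^4-z^6}{64}
+\frac{52-55z^2-52z^4+62z^6-8z^8+z^{10}}{128\,z}\ln\left|\frac{1+z}{1-z}\right|\nonumber\\
&+\frac{512-640z^2+320z^4-80z^6+8z^8-z^{10}}{256\,z}\ln\left|\frac{2+z}{2-z}\right| .\label{W}
\end{align}
One has $W=-6z^2+\frac13z^4+O(z^6)$ at small $z$, and $W(\infty)=-52/5$. The vanishing of $W(0)$ is a check, since a constant $\phi$ is only a change of coordinates.

To expand $\chi$ at small $q$, let $\tilde W(s)=\int_0^\infty z^{s-1}W\,dz$ and write
\[
\chi(q)=\frac1{2\pi^2}\int\frac{ds}{2\pi i}\,\tilde W(s)\,q^{-s}\int_0^\infty k^{3+s}w(kL_P)\,dk,\qquad -2<\mathrm{Re}\,s<0 .
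\]
We move the contour to the left. The function $\tilde W$ has poles at $s=-2,-4,\dots$, with residues $-6,\frac13,\dots$. The $k$ integral has poles at $s=-4,-5,\dots$, with residues $1,\beta L_P,\dots$. The value $\tilde W(-5)$ follows by analytic continuation from
\[
\int_0^\infty z^{m-1}\ln\left|\frac{a+z}{a-z}\right|dz=\frac{\pi a^m}{m}\tan\frac{\pi m}{2}.
\]
For even $m$ this vanishes unless $m=0$. Only the $z^6$ terms multiplying the logarithms in Eq.~(\ref{W}) therefore contribute, and $\tilde W(-5)=\frac{\pi^2}{2}\left(\frac{62}{128}-\frac{80}{256}\right)=\frac{11\pi^2}{128}$. Hence
\begin{equation}
\chi(q)=-\frac{3I}{\pi^2}\,q^2-\frac{q^4}{6\pi^2}\ln(qL_w)+\frac{11}{256}\,\beta L_P\,q^5+O(q^6\ln q),\qquad I=\int_0^\infty f\,dk,\label{chiexp}
\end{equation}
where $L_w$ is a length that depends on $w$.

\subsection{High-frequency modes}

On a closed slice, $A$ is the TT block of $P\triangle_2P+(1-P)\triangle_2(1-P)$, an elliptic pseudodifferential operator with scalar principal symbol. Let $F(k)$ be rapidly decreasing, supported in $k\ge k_0\ge1$, and such that $|F^{(j)}|\le C_jk^{1-j}$. Then $F(\sqrt A)P$ is a pseudodifferential operator that depends continuously on $F$, and its symbol is determined locally by the metric \cite{Taylor}. Integrating the symbol gives a series $\sum_jc_j(x)\int Fk^{2-j}dk$, where $c_j$ is a curvature invariant containing $j$ derivatives. There are no such invariants for odd $j$, so
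\begin{equation}
\sum_\nu F(k_\nu)|h_\nu(x)|^2=\int F(k)\left[\frac{k^2}{\pi^2}+\frac{a_1(x)}{4\pi^2}-\frac{a_2(x)}{8\pi^2k^2}\right]dk+O(1/k_0).\label{local}
\end{equation}
The remainder depends on $F$ only through the $C_j$. Here $a_1\propto R$, and $a_2$ is a combination of $R^2$, $R_{ij}R^{ij}$ and $\nabla^2R$. Equivalently, the half-integer powers of $t$ in the heat kernel of $A$ are $(4\pi t)^{-3/2}(2+a_1t+a_2t^2+\dots)$. We fix the coefficients with two exact spectra.

On the unit three-sphere, $-\nabla^2$ has TT eigenvalues $\nu^2-3$ with degeneracy $2(\nu^2-4)$, for $\nu\ge3$ \cite{RO}. Thus $k_\nu^2=\nu^2+1$. Replacing the sum over $\nu$ by an integral, which changes only integer powers of $t$, gives $2(4\pi t)^{-3/2}(1-8t)e^{-t}$. Therefore $a_1=-18$ and $a_2=17$.

On the unit cylinder $d\eta^2+\gamma_{AB}dx^Adx^B$, with $\gamma_{AB}$ the round metric, we use the scalar, vector and trace-free tensor harmonics. With $N=l(l+1)$ and a dot for $d/d\eta$, the TT tensors are
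\begin{align}
\text{even:}\quad&\hat h_{\eta\eta}=HY,\quad \hat h_{\eta A}=aY_A,\quad \hat h_{AB}=-\tfrac12HY\gamma_{AB}+d\,Y_{AB},
&&\dot H=Na,\quad 2\dot a=H+(N-2)d,\nonumber\\
\text{odd:}\quad&\hat h_{\eta A}=aX_A,\quad \hat h_{AB}=d\,X_{AB},
&&2\dot a=(N-2)d .\label{cyl}
\end{align}
The $H$, $a$ and $d$ parts have squared norms $\frac32|H|^2$, $2N|a|^2$ and $\frac12N(N-2)|d|^2$. For a dependence $e^{ip\eta}$, the form $Q$ takes on them the values $X+\frac23$, $X$ and $X-2$ times these squared norms, where $X=p^2+N$. For each $p$ and each harmonic with $l\ge2$ there is one mode of either parity. The eigenvalues are therefore Rayleigh quotients,
\begin{equation}
k_o^2=X-\frac{2p^2}{X-2},\qquad k_e^2=X-\frac{4p^2X+2N}{2X^2-3X-p^2}.
\end{equation}
Setting $m=p^2/X$, we have
\[
e^{-tk_o^2}+e^{-tk_e^2}=e^{-tX}\left[2+4tm+t\,\frac{1+6m+m^2}{X}+4t^2m^2+\dots\right].
\]
We apply $(8\pi^2)^{-1}\sum_{l\ge2}(2l+1)\int dp$, under which the omitted terms are $O(t)$. We use
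\[
\sum_{l\ge2}(2l+1)e^{-tN}=\frac1t-\frac{11}3+\frac{91}{15}t+\dots,\qquad \frac{e^{-tX}}{X}=\int_t^\infty e^{-t'X}dt' .
\]
Up to integer powers of $t$, the four terms then give $(4\pi t)^{-3/2}$ times
\[
\left(2-\tfrac{22}3t+\tfrac{182}{15}t^2\right)+\left(\tfrac43t-\tfrac{44}3t^2\right)+\tfrac{32}5t^2+\tfrac45t^2=2-6t+\tfrac{14}3t^2 .
\]
Closing the cylinder to $S^2\times S^1$ does not change these coefficients.

The pair $(R,R_{ij}R^{ij})$ equals $(6,12)$ on the sphere and $(2,2)$ on the cylinder. On any slice with constant $R$ we thus obtain
\begin{equation}
a_1=-3R,\qquad a_2=-\frac{11}{12}R^2+\frac{25}{6}R_{ij}R^{ij}.\label{a12}
\end{equation}
The sphere, the cylinder and the first term of Eq.~(\ref{chiexp}) give the same $a_1$. This checks the three computations against each other.

\section{The Schwarzschild case}\label{S3}

\subsection{A weakly gravitating body}

Consider a smooth bounded body of mass $M$, whose density has Fourier transform $\rho_m(q)$. The Hamiltonian constraint is $R=2b'/r^2=16\pi G(\rho_m+\rho-\rho_0)$. We evaluate $\rho$ on the corrected metric, so that the backreaction is self-consistent. To first order in $\rho_m$,
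\begin{equation}
\phi_q=\frac{4\pi G\rho_m(q)}{q^2D(q)},\qquad D(q)=1+\frac{8\pi G\,\chi(q)}{q^2}.
\end{equation}
Suppose that $D$ has no real zero. This holds whenever the rainbow scale lies sufficiently below $E_P$, because $\chi/q^2$ is bounded and its supremum scales as $\lambda^{-2}$ under $w(s)\to w(\lambda s)$. The shape function is then, at all distances,
\begin{equation}
b_{eff}(r)=\frac{4G}{\pi}\int_0^\infty\frac{dq}{q}\,\frac{\rho_m(q)}{D(q)}\,(\sin qr-qr\cos qr).\label{ball}
\end{equation}
By Eq.~(\ref{chiexp}),
\begin{equation}
\frac{G}{D(q)}=G_N\left[1+\frac{4G_N}{3\pi}q^2\ln(qL_w)-\frac{11\pi}{32}\beta G_NL_Pq^3+O(q^4\ln^2q)\right],\qquad
G_N=\frac GZ,\quad Z=1-\frac{24}{\pi}GI .\label{GN}
\end{equation}
Since $\chi$ is smooth for $q>0$, the behavior at large $r$ is fixed by these nonanalytic terms. The Fourier transforms of $q^2\ln q$ and $q^3$ are $3/(2\pi r^5)$ and $12/(\pi^2r^6)$. With $R_S=2G_NM$ we obtain
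\begin{equation}
b_{eff}(r)=R_S\left[1-\frac4\pi\frac{G_N}{r^2}+\frac{11}{2}\,\beta\,\frac{G_NL_P}{r^3}+O\!\left(\frac{\ln r}{r^4}\right)\right].\label{tail}
\end{equation}
In the one-step scheme (\ref{bqc}), $1/D$ is replaced by $2-D$. No condition on $D$ is then needed, and the same two corrections arise with $G$ in place of $G_N$. This is Eq.~(\ref{main1}).

The second tuning condition of Ref.~\cite{GM2} is $I=0$. It was imposed there to remove a term of $b_{eff}$ that grows linearly with $r$. The exact sum contains no such term, and the moment $I$ only renormalizes Newton's constant. In terms of the measured constant $G_N$, the leading correction has no free parameter.

\subsection{Compact stars and the bridge at long range}

We now drop the expansion in the mass and use the scheme (\ref{bqc}). By a regular star we mean a smooth spherically symmetric metric on $\mathbb R^3$, with $R\ge0$, that is Schwarzschild outside a compact region. By the bridge we mean the complete two-sided Schwarzschild slice. It has the form $r^2(d\eta^2+\gamma_{AB}dx^Adx^B)$ with $r=R_S\cosh^2(\eta/2)$. In the Schwarzschild region $R=0$ and $R_{ij}R^{ij}=3R_S^2/2r^6$, so that
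\begin{equation}
a_1=0,\qquad a_2=\frac{25R_S^2}{4r^6}.
\end{equation}

We first treat the modes with $l\ge2$. Measure lengths in units of the radius $r$ of the observation point, so that $f$ becomes $k\,w(kL_P/r)$. Split this function with a smooth step $\Theta(k/k_0)$, where $\Theta=0$ below $1$ and $\Theta=1$ above $2$. The Appendix shows that Eq.~(\ref{local}) holds for the high-frequency part, uniformly in $r$. Subtracting the flat result gives
\begin{equation}
r^4\left(n_{l\ge2}-n_0\right)=\Delta(k_0,r)-\frac{25R_S^2}{32\pi^2r^2}\int\Theta(k/k_0)\,w(kL_P/r)\,\frac{dk}{k}+O(1/k_0).\label{split}
\end{equation}
Here $\Delta$ is the difference between the curved and flat low-frequency parts. The Appendix also shows that, at fixed $k_0$, $\Delta$ is bounded and tends to zero as $r\to\infty$. The integral grows only like $\ln r$. Letting first $r\to\infty$ and then $k_0\to\infty$, we conclude that
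\begin{equation}
n_{l\ge2}-n_0=o(r^{-4}).\label{small}
\end{equation}

For $l\le1$ the system (\ref{cyl}) has ten solutions: one with $l=0$ and constant $H$, three odd ones with $l=1$ and constant $a$, and six even ones with $l=1$ and $\ddot H=H$. The $l=1$ solutions are the Bowen--York tensors \cite{BY}. None of the ten is normalizable at a regular center. For a star, Eq.~(\ref{small}) therefore proves the first line of Eq.~(\ref{main2}).

On the bridge all ten are normalizable. Rotations, parity and the reflection $\eta\to-\eta$ leave each of them alone in its symmetry class, so they are exact eigentensors of $A$. The first four have $|h|^2\propto r^{-6}$. The other six have $H=\cosh\eta$ or $H=\sinh\eta$, and $a=\dot H/2$.

For an even $l=1$ tensor with amplitudes $(H,a)$, the only component of the curl is $\frac12(\frac32H-\dot a)\epsilon_A{}^BY_B$, along $\eta A$. The Einstein tensor of the slice has eigenvalues $(-1,\frac12,\frac12)R_S/r^3$. With $\Omega=r$ and $\tau=\dot r/r=\tanh(\eta/2)$, Eq.~(\ref{conf}) becomes
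\begin{equation}
B=\int\frac{d\eta}{r^3}\left(\tfrac32H^2+\dot H^2\right),\qquad
Q=\int\frac{d\eta}{r^5}\left[(H+\tau\dot H)^2+\frac{R_S}{4r}\left(3H^2+\dot H^2\right)\right].
\end{equation}
Since $r=R_S/(1-\tau^2)$, these are integrals of polynomials over $-1<\tau<1$. They give
\begin{align}
H=\cosh\eta:&\qquad R_S^3B=\frac{248}{15},\qquad R_S^5Q=\frac{23552}{3465},\qquad k_+^2=\frac{2944}{7161\,R_S^2},\nonumber\\
H=\sinh\eta:&\qquad R_S^3B=\frac{232}{15},\qquad R_S^5Q=\frac{15872}{3465},\qquad k_-^2=\frac{1984}{6699\,R_S^2}.
\end{align}
Each triplet contributes $\frac{3}{4\pi}f(k_\pm)(\frac32H^2+\dot H^2)/(Br^6)$ to $n$, and $H\simeq\dot H\simeq2r/R_S$ at large $r$. Together with Eq.~(\ref{small}), this gives $\rho-\rho_0=-\mathcal B/(8\pi r^4)+o(r^{-4})$. Therefore
\begin{equation}
b_{eff}(r)=R_S+\mathcal B\,\frac{L_P^2}{r}+o(1/r),\qquad
\mathcal B=225\,R_S\left[\frac{f(k_+)}{31}+\frac{f(k_-)}{29}\right].\label{B}
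\end{equation}
This holds for every value of $R_S/L_P$, including sub-Planckian throats. For $R_S\gg L_P$ the rainbow functions drop out:
\begin{equation}
\mathcal B\to\frac{225}{31}\sqrt{\frac{2944}{7161}}+\frac{225}{29}\sqrt{\frac{1984}{6699}}\simeq8.876 .
\end{equation}
A tail in $1/r$ thus exists on the bridge, but it has no logarithm. It is produced entirely by six modes that a star does not possess.

\subsection{The bridge at short range}

Let $R_S\ge L_P$ and take $k_0=1$ in Eq.~(\ref{split}). The integral equals $\ln(r/L_P)+O(1)$, and the ten modes with $l\le1$ contribute $O(r^{-4})$ to $n$. Uniformly for $r\ge R_S$ we find
\begin{equation}
\rho-\rho_0=\frac{25R_S^2}{16\pi^2r^6}\ln\frac r{L_P}+O(r^{-4}),\qquad
b_{qc}(r)=-\frac{25}{6\pi}\frac{R_S^2L_P^2}{r^3}\ln\frac r{L_P}+O\!\left(\frac{L_P^2}{r}\right).\label{short}
\end{equation}
Near the throat of a large bridge the logarithm dominates. The short-range formula of Ref.~\cite{GM2} has the same radial dependence there, with coefficient $-3/2\pi$. The exact coefficient is larger by a factor $25/9$.

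\section{Implications for test particles on a Schwarzschild background}\label{S4}

As in Ref.~\cite{GM2} we set $e^{-2\Phi}=1-b_{eff}/r$. We give the leading long-range effects for a weak body, Eq.~(\ref{main1}), and for the bridge, Eq.~(\ref{B}).

\subsection{The orbital motion}

Let $u=1/r$, let $j=r^2d\varphi/d\lambda$ be the conserved angular momentum along a geodesic with affine parameter $\lambda$, and let $\mu=1$ for massive and $\mu=0$ for massless particles. The equatorial geodesics of the metric (\ref{metric}) obey
\begin{equation}
\frac{d^2u}{d\varphi^2}+u=\frac12\frac{d}{du}\left[u\,b_{eff}\left(u^2+\frac{\mu g_2^2}{j^2}\right)\right].
\end{equation}
For a bound orbit with semilatus rectum $\ell=2j^2/(g_2^2R_S)\gg R_S$, the quantum term on the right is $-12L_P^2u^2/(\pi\ell)$ for the body and $2\mathcal BL_P^2u/(R_S\ell)$ for the bridge. The extra precessions per revolution are
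\begin{equation}
\delta\varphi_{\rm body}=-\frac{24L_P^2}{\ell^2},\qquad \delta\varphi_{\rm bridge}=\frac{2\pi\mathcal BL_P^2}{R_S\,\ell}.
\end{equation}
For Mercury the first is about $-2\times10^{-90}$. For light with impact parameter $r_0$, integration along $u=\sin\varphi/r_0$ gives the extra deflections
\begin{equation}
\delta\vartheta_{\rm body}=-\frac{32}{3\pi}\frac{R_SL_P^2}{r_0^3},\qquad \delta\vartheta_{\rm bridge}=\frac{3\pi}{4}\frac{\mathcal BL_P^2}{r_0^2}.
\end{equation}

\subsection{Photon time delay}

A radial photon of energy $E$ traveling from $r_e$ to $r_d$ is delayed, relative to a soft photon, by $(g_1/g_2-1)\int dr/(1-b_{eff}/r)$. For $r_e\gg R_S$ the one-loop part of the delay is
\begin{equation}
\Delta t_{qc}=\left(\frac{g_1}{g_2}-1\right)L_P^2\times
\begin{cases}-\dfrac{2R_S}{\pi}\left(r_e^{-2}-r_d^{-2}\right)&\text{(body),}\\[2mm] \mathcal B\left(r_e^{-1}-r_d^{-1}\right)&\text{(bridge).}\end{cases}
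\end{equation}

\subsection{The effective potential}

The radial motion of a massive particle is governed by $V^2=(g_2^2+j^2/r^2)(1-b_{eff}/r)$. For a slow particle outside a weak body, this corresponds to the Newtonian potential
\begin{equation}
U(r)=-\frac{GM}{r}\left[1-\frac4\pi\frac{L_P^2}{r^2}+\dots\right].
\end{equation}
The correction is proportional to the mass and has no logarithm. It thus has the form found in effective field theory \cite{Don,BDH}, which Eq.~(\ref{old}) does not. Its coefficient need not equal the value $41/10\pi$ of Ref.~\cite{BDH}, since the model retains only the TT energy density.

\section{The de Sitter case}\label{S5}

The complete static slice of de Sitter space is a three-sphere of curvature $K$. By homogeneity the density (\ref{rho}) is constant on it. The corrected shape function is therefore exactly $b_{eff}=\Lambda_{eff}r^3/3$, and the backreaction problem reduces to one algebraic equation,
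\begin{equation}
\Lambda_{eff}=\Lambda-\frac{16G}{\pi}K^{3/2}\sum_{\nu=3}^\infty(\nu^2-4)\,f\!\left(\sqrt{K(\nu^2+1)}\right),\qquad K=\frac{\Lambda_{eff}}{3}.\label{dS}
\end{equation}
Here $\Lambda$ is the bare cosmological constant. Every positive root is a self-consistent de Sitter solution. For small curvature, Eq.~(\ref{local}) with $a_1=-18K$ and $a_2=17K^2$ gives
\begin{equation}
Z\Lambda_{eff}=\Lambda+8\pi G\rho_0+\frac{17}{9\pi}\,G\Lambda_{eff}^2\ln\frac1{L_P^2\Lambda_{eff}}+O\!\left(G\Lambda_{eff}^2\right),
\end{equation}
with the same $Z$ as in Eq.~(\ref{GN}). The $r$-dependent terms in the $\Lambda_{eff}$ of Ref.~\cite{GM2} do not occur.

If $\Lambda+8\pi G\rho_0=0$, Minkowski space is an exact solution, with $b_{eff}\equiv0$. The tendency toward anti-de Sitter space reported in Ref.~\cite{GM2} under this condition is an effect of the masses $6/r^2$. The same masses set the radius of the throats generated from flat space in Ref.~\cite{GL2}. The exact sum selects no such radius, whatever weight is given to the modes.

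\section{Conclusions}\label{S6}

We have evaluated the graviton mode sum of Gravity's Rainbow without the radial truncation and the WKB approximation. The logarithmic tail of the effective Schwarzschild metric disappears. A weak body acquires a relative correction $-4L_P^2/\pi r^2$, and the rainbow functions first appear at the next order, through $\beta$. A large bridge acquires the term $8.876\,L_P^2/r$, so the far field distinguishes it from every regular star of the same mass. De Sitter space keeps its form exactly.

The scope of these results is as follows. The coefficients in Eq.~(\ref{main1}) are of first order in the source, and for a compact star we have shown only that $b_{qc}=o(1/r)$. All the results concern the model of Refs.~\cite{GM1,GM2}, with its restriction to TT modes, its local density (\ref{rho}) and its prescription for $\Phi$. They are not gauge-invariant statements about full quantum gravity. In particular, the modes responsible for $\mathcal B$ are not gravitational waves, and a treatment of the remaining sectors could change their contribution.

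\appendix
\section{The modes with $l\ge2$}

In this Appendix the slice is a regular star or the bridge, and all fields contain only harmonics with $l\ge2$. Lengths are in units of the radius of the observation point $x$. On a fixed shell around $x$ the rescaled metrics then lie in a compact family, and all constants below are uniform. We denote by $\mathcal L$ the conformal Killing operator, so that $1-P$ projects on the closure of its range.

\subsection{A bound on the projector}

For smooth compactly supported $s$ we claim that
\begin{equation}
Q(Ps)\le C\|\nabla s\|^2 .\label{H1}
\end{equation}
The inequality is scale invariant, so it suffices to prove it on the unscaled slice. We have $Ps=s-\mathcal L\xi$, where $\mathcal L^*\mathcal L\xi=\mathcal L^*s$.

Let $H^2_\delta$ be the weighted Sobolev space of fields growing more slowly than $r^\delta$. The elliptic operator $\mathcal L^*\mathcal L:H^2_\delta\to L^2_{\delta-2}$ is Fredholm unless $\delta$ is the degree of a homogeneous solution of the flat equation, and the decay of a solution improves across any interval free of such degrees \cite{LMO,Bartnik}. These degrees are integers, and the flat solutions of degree $0$ and $-1$ have $l=1$.

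For $l\ge2$ and $-2<\delta<1$, the elements of the kernel and cokernel therefore decay faster than $r^{-3/2}$. Integration by parts shows that they are conformal Killing vectors. These have $l\le1$, so the operator is an isomorphism. For $\delta=1/2$ the target is the unweighted $L^2$, and we get $\|\nabla\mathcal L\xi\|\le C\|\mathcal L^*s\|$. Hardy's inequality bounds the Ricci term in $Q$, which proves Eq.~(\ref{H1}).

\subsection{High frequencies}

Embed the shell isometrically in a spherically symmetric three-sphere, whose operators we denote by primes. Equation (\ref{local}) holds there, so we need only compare the two slices.

Let $\mathcal C$ be the linearized Cotton--York operator. On a conformally flat slice it is a third-order differential operator that maps trace-free tensors to TT tensors. On a conformally flat three-sphere it is invertible on TT tensors, with a pseudodifferential inverse \cite{Beig}. Choose a radial cutoff $\zeta$, supported in the shell and equal to $1$ near the sphere through $x$, and define $J=\mathcal C\,\zeta\,\mathcal C^{-1}$. For a TT tensor $h$ on the three-sphere, $Jh$ is a TT tensor on the original slice. It is supported in the shell and equals $h$ near that sphere.

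Let $v$ be the $l\ge2$ part of a delta function at $x$ times a unit trace-free tensor. It may be mollified, since the bounds below involve only a negative Sobolev norm of $v$. For nonreal $\lambda$ with $|\lambda|\ge1$, write on the three-sphere
\[
v=v_1+\mathcal L\xi_1,\qquad v_1=P'v,\qquad h_\lambda=(A'-\lambda)^{-1}v_1,\qquad \triangle_2h_\lambda=A'h_\lambda+\mathcal L\xi_2 ,
\]
and define
\[
s_0=v-Jv_1-\mathcal L(\zeta\xi_1),\qquad s_\lambda=\triangle_2Jh_\lambda-JA'h_\lambda-\mathcal L(\zeta\xi_2).
\]
Both tensors are supported in the shell and vanish near the support of $v$. In what follows, the symbol $O$ allows a fixed power of $|\lambda|/|\mathrm{Im}\,\lambda|$. In this sense $\lambda(A'-\lambda)^{-1}P'$ is a bounded family of pseudodifferential operators of order zero \cite{Taylor}. Pseudolocality then gives $s_0=O(1)$ and $s_\lambda=O(1/|\lambda|)$ in every $C^k$ norm.

By construction $Pv=Jv_1+Ps_0$ and $(A-\lambda)Jh_\lambda=Jv_1+Ps_\lambda$. With $e_\lambda=s_0-s_\lambda$, it follows that
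\[
(A-\lambda)^{-1}Pv=Jh_\lambda+(A-\lambda)^{-1}Pe_\lambda .
\]
Using this identity twice, we obtain
\begin{equation}
\langle v,(A-\lambda)^{-1}Pv\rangle-\langle v,(A'-\lambda)^{-1}P'v\rangle
=\langle v_1,(A'-\lambda)^{-1}J^*e_\lambda\rangle+\langle Pe_{\bar\lambda},(A-\lambda)^{-1}Pe_\lambda\rangle .\label{res}
\end{equation}
Now insert $(A-\lambda)^{-1}=-\lambda^{-1}+\lambda^{-1}A(A-\lambda)^{-1}$, and likewise for $A'$. In the first term $J^*e_\lambda$ is smooth. In the second, $Q(Ps_0)$ is bounded by Eq.~(\ref{H1}). The right side of Eq.~(\ref{res}) is therefore $c_0/\lambda+O(|\lambda|^{-2})$, with $c_0$ independent of $\lambda$.

The Helffer--Sj\"ostrand formula \cite{DS} expresses $F(\sqrt A)$ as an integral of the resolvent over the region $\mathrm{Re}\,\lambda\ge k_0^2$, $|\mathrm{Im}\,\lambda|\le\mathrm{Re}\,\lambda$. For $F$ as in Eq.~(\ref{local}), the weight can be chosen bounded by $C|\lambda|^{-1/2}(|\mathrm{Im}\,\lambda|/|\lambda|)^k$ for any fixed $k$. The term $c_0/\lambda$ gives a multiple of $F(0)=0$. The rest is at most $C\int|\lambda|^{-5/2}d^2\lambda=O(1/k_0)$. This proves Eq.~(\ref{local}) for the modes with $l\ge2$, uniformly in $r$.

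\subsection{Low frequencies}

In rescaled isotropic coordinates, $\Omega\to1$ smoothly on compact subsets of $\mathbb R^3\setminus\{0\}$ as $r\to\infty$. Fix a nonreal $\lambda$ and a smooth $v$ supported in the shell, and set $u=(A-\lambda)^{-1}Pv$. Then $\|u\|$ and $Q(u)$ are bounded. By Eq.~(\ref{boch}) and $R\ge0$, so is $\|\nabla u\|$. Every sequence of radii thus has a subsequence along which $u$ converges weakly on compact sets. The limit is a flat TT tensor in $H^1(\mathbb R^3\setminus\{0\})=H^1(\mathbb R^3)$.

To identify the limit, let $\mathcal C_0$ be the flat Cotton--York operator. We test the resolvent equation against $\Omega^{-1}\mathcal C_0s$, where $s\in C_c^\infty(\mathbb R^3)$ is a quadratic polynomial near the origin. These tensors are TT and vanish near the origin, so the equation passes to the limit.

The tensors $\mathcal C_0s$ of this kind are dense among the flat TT tensors in $H^1$. Indeed, those with arbitrary $s\in C_c^\infty$ are dense, as one sees by Fourier transform. Smoothly replacing $s$ by its quadratic Taylor polynomial within a ball of radius $\varrho$ changes $\mathcal C_0s$ by only $O(\varrho^{1/2})$ in $H^1$. The limit of $u$ is therefore the unique solution of the flat resolvent equation. Consequently $\langle v,F(\sqrt A)Pv\rangle$ tends to its flat value for every continuous $F$ of compact support.

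Finally, a TT tensor $u$ satisfies locally $\triangle_2u-\mathcal L\xi=Au$ and $\mathcal L^*u=0$, an elliptic system of Stokes type. By interior regularity, $L^2$ bounds on the $A^ju$ control all derivatives of $u$ near $x$. The kernels of $F(\sqrt A)P$ are thus bounded there together with their derivatives, by a constant times $\sup|F|$ when the support of $F$ is fixed. They therefore converge pointwise. Since $w(kL_P/r)\to1$ uniformly for $k\le2k_0$, the quantity $\Delta(k_0,r)$ in Eq.~(\ref{split}) is bounded and tends to zero.

\begin{thebibliography}{99}
\bibitem{DSR} G. Amelino-Camelia, Int. J. Mod. Phys. D \textbf{11}, 35 (2002).
\bibitem{MS} J. Magueijo and L. Smolin, Class. Quantum Grav. \textbf{21}, 1725 (2004).
\bibitem{GM1} R. Garattini and G. Mandanici, Phys. Rev. D \textbf{83}, 084021 (2011), arXiv:1102.3803.
\bibitem{GM2} R. Garattini and G. Mandanici, Phys. Rev. D \textbf{85}, 023507 (2012), arXiv:1109.6563.
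\bibitem{GL1} R. Garattini and F. S. N. Lobo, \emph{Self-sustained wormholes in modified dispersion relations}, arXiv:1111.5729.
\bibitem{GL2} R. Garattini and F. S. N. Lobo, \emph{Gravity's Rainbow induces topology change}, arXiv:1303.5566.
\bibitem{GMaj} R. Garattini and B. Majumder, \emph{Naked singularities are not singular in distorted gravity}, arXiv:1311.1747.
\bibitem{stars} R. Garattini and G. Mandanici, \emph{Rainbow's stars}, arXiv:1607.08234.
\bibitem{Duff} M. J. Duff, Phys. Rev. D \textbf{9}, 1837 (1974).
\bibitem{Don} J. F. Donoghue, Phys. Rev. D \textbf{50}, 3874 (1994).
\bibitem{BDH} N. E. J. Bjerrum-Bohr, J. F. Donoghue and B. R. Holstein, Phys. Rev. D \textbf{67}, 084033 (2003).
\bibitem{SMA} A. Satz, F. D. Mazzitelli and E. Alvarez, Phys. Rev. D \textbf{71}, 064001 (2005).
\bibitem{AF} P. R. Anderson and A. Fabbri, Phys. Rev. D \textbf{75}, 044015 (2007).
\bibitem{LM} D. L\'opez Nacir and F. D. Mazzitelli, \emph{Renormalization in theories with modified dispersion relations: weak gravitational fields}, arXiv:0810.2922.
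\bibitem{GSZ} K. Groh, F. Saueressig and O. Zanusso, \emph{Off-diagonal heat-kernel expansion and its application to fields with differential constraints}, arXiv:1112.4856.
\bibitem{York} J. W. York, J. Math. Phys. \textbf{14}, 456 (1973).
\bibitem{Beig} R. Beig, \emph{TT-tensors and conformally flat structures on 3-manifolds}, arXiv:gr-qc/9606055.
\bibitem{Taylor} R. S. Strichartz, Am. J. Math. \textbf{94}, 711 (1972); M. E. Taylor, \emph{Pseudodifferential Operators} (Princeton University Press, 1981), Ch.~XII.
\bibitem{RO} M. A. Rubin and C. R. Ord\'o\~nez, J. Math. Phys. \textbf{25}, 2888 (1984).
\bibitem{BY} J. M. Bowen and J. W. York, Phys. Rev. D \textbf{21}, 2047 (1980).
\bibitem{LMO} R. B. Lockhart and R. C. McOwen, Ann. Scuola Norm. Sup. Pisa \textbf{12}, 409 (1985).
\bibitem{Bartnik} R. Bartnik, Commun. Pure Appl. Math. \textbf{39}, 661 (1986).
\bibitem{DS} M. Dimassi and J. Sj\"ostrand, \emph{Spectral Asymptotics in the Semi-Classical Limit} (Cambridge University Press, 1999), Ch.~8.
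\end{thebibliography}
\end{document}
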